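\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Exact simulation of the continuous-time random walk at a cost independent of the observation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct simulation of a continuous-time random walk requires one waiting time per jump, while schemes based on limit laws are fast but approximate. We give an algorithm that generates the number of renewals, the backward recurrence time and the position from their exact joint distribution at any observation time. It is a rejection method on the complex plane of the Laplace variable, and it needs at most $323$ trials on average. The same constant holds for all observation times and for all waiting times that are generalized gamma convolutions, including the power law with any exponent. The method extends to several observation times and to a time-dependent bias. Exactness and the cost bound are proved analytically.
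\end{abstract}

\maketitle

\section{Introduction}

In the continuous-time random walk (CTRW) of Montroll and Weiss \cite{MW}, a particle alternates between random waits and random jumps. The model is a standard description of anomalous transport, from charge carriers in amorphous solids to tracers in porous rock \cite{MK,Berkowitz}. When the jumps are Gaussian, the position is Gaussian once the number of renewals $N_t$ is known. The whole cost of a simulation is therefore the cost of generating $N_t$. If the waiting times have a finite mean and are drawn one by one, this cost grows linearly with the observation time $t$.

Jiang, Hong and Wang \cite{JHW} proposed a shortcut for power-law waiting times with exponent $1<\alpha<2$. They draw $N_t$ from a distribution assembled from three pieces: the L\'evy law of the typical fluctuations \cite{GL}, the infinite density of the rare ones \cite{WSDB}, and an atom that restores the normalization. The scheme is fast, but it is a long-time approximation with no error bound. Its authors report deviations in the variance of the position, and note that it fails in the short-time regime where nearly exponential tails are observed. They leave both problems open. Later work on these tails \cite{WZC,Zhou} is also asymptotic.

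Exact shortcuts are known in other settings. For Mittag-Leffler waiting times, $N_t$ is a Poisson process run with an inverse stable clock \cite{MNV}, a property special to that law. Devroye studied constant-time generation of sums with a prescribed number of terms \cite{Dev88}. Chi samples the first passage of a stable subordinator of index $\alpha<1$ at cost $O(1+|\ln(1-\alpha)|)$ \cite{Chi}. Gonz\'alez C\'azares, Lin and Mijatovi\'c treat subordinators whose small jumps are tempered stable, with a cost bound linear in the height of the barrier \cite{GLM}; that height is $t$ in our problem. Very recently, Bodini and Durand sampled first passages of lattice walks in polylogarithmic time, using $O(\log\log t)$ rounds \cite{BD}. We know of no exact method of bounded cost for the model of Ref.~\cite{JHW}.

Our aim is to provide one, for that model and for a large class of others. We show that \emph{for every generalized gamma convolution and every $t>0$, the number of renewals and the backward recurrence time can be sampled exactly in at most $323$ trials on average}. A trial evaluates the Laplace transform of a single waiting time and its derivatives. It involves no convolution and no Laplace inversion. The idea is to subordinate the walk to a random point of the complex half-plane, in place of a real L\'evy variable. The weight of this point is positive and explicit, and its dependence on the number of jumps is elementary.

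Positive representations of this type go back to Zolotarev and Kanter for stable laws \cite{Zolotarev,Kanter}, and Devroye applied rejection to them to sample tilted stable laws at uniformly bounded cost \cite{Dev09}. For more general exponents, integration along curves on which the exponent is real was developed by Kwa\'snicki \cite{Kwasnicki}, and Kuznetsov found an integral identity linking classical and free convolution powers \cite{Kuznetsov}. Our representation of sums, Eq.~\eqref{sum}, is closely related to these results and may be deducible from them; we prove it directly. The contribution claimed here is the sampler and its uniform cost bound.

Section \ref{sec2} defines the model, derives the subordination formula, and gives the algorithm with its proof. Section \ref{sec3} treats the observables considered in Ref.~\cite{JHW}, including a time-dependent bias. Section \ref{sec4} discusses the limitations.

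\section{Model and algorithm}\label{sec2}

\subsection{Model}

The waiting times $\tau_1,\tau_2,\dots$ are independent, with density $\phi(\tau)$ and survival probability $\Phi(b)=\int_b^\infty\phi(\tau)\dd\tau$. The $n$th jump occurs at $S_n=\tau_1+\dots+\tau_n$, with $S_0=0$. The number of renewals is $N_t=\max\{n:S_n\le t\}$ and the backward recurrence time is $B_t=t-S_{N_t}$. The jumps are independent Gaussian variables with mean $a$ and variance $\sigma^2$, so that in distribution
\begin{equation}\label{position}
x(t)=aN_t+\sigma\sqrt{N_t}\,G,
\end{equation}
where $G$ is an independent standard Gaussian variable. Our main example is the power law used in Ref.~\cite{JHW}, here with any $\alpha>0$:
\begin{equation}\label{pareto}
\phi(\tau)=\alpha\tau_0^\alpha\,\tau^{-1-\alpha},\qquad \tau\ge\tau_0 .
\end{equation}

Write the Laplace transform as $\widehat\phi(s)=e^{-\psi(s)}$. Our only assumption is that
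\begin{equation}\label{ggc}
\psi(s)=\tau_0s+\int_0^\infty\ln\Big(1+\frac su\Big)U(\dd u),
\end{equation}
where $\tau_0\ge0$ and $U$ is a nonzero positive measure on $(0,\infty)$ for which the integral converges. Such laws are called generalized gamma convolutions. Thorin proved that Eq.~\eqref{pareto} is one of them \cite{Thorin}. So are the gamma, lognormal, inverse Gaussian, one-sided L\'evy and Mittag-Leffler laws, and Weibull laws with shape parameter at most one \cite{Bondesson}.

The class is closed under exponential truncation. Indeed, the density $e^{-\lambda\tau}\phi(\tau)/\widehat\phi(\lambda)$ has exponent
\begin{equation}\label{shift}
\psi(s+\lambda)-\psi(\lambda),
\end{equation}
which is Eq.~\eqref{ggc} with $U$ translated by $\lambda>0$. We also use the form
\begin{equation}\label{stieltjes}
\psi(s)=\tau_0s+\int_0^\infty\frac{s}{s+\ell}\,\rho(\dd\ell),\qquad \rho(\dd\ell)=U\big((0,\ell]\big)\frac{\dd\ell}{\ell},
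\end{equation}
which follows from $\ln(1+s/u)=\int_u^\infty s\,\dd\ell/[\ell(s+\ell)]$. The measure $\rho$ has infinite total mass.

\subsection{An exact subordination formula}\label{secsub}

Let $s=re^{i\theta}$ with $0<\theta<\pi$. There are unique real numbers $v(s)$ and $w(s)$ such that
\begin{equation}\label{decomp}
\psi(s)=w+sv .
\end{equation}
Since $s/(s+\ell)=(r^2+s\ell)/|s+\ell|^2$, they are
\begin{equation}\label{vw}
v=\tau_0+\int\frac{\ell\,\rho(\dd\ell)}{|s+\ell|^2},\qquad w=\int\frac{r^2\rho(\dd\ell)}{|s+\ell|^2}.
\end{equation}
Both are positive, and both extend smoothly to $\theta=0$. We further define
\begin{equation}\label{DM}
D(s)=s\,[\psi'(s)-v(s)],\qquad M(\dd s)=\frac{|D(s)|^2}{\pi}\,\dd\ln r\,\dd\theta ,
\end{equation}
and two functions of the radius alone,
\begin{equation}\label{HK}
H(r)=\psi(r)-r\psi'(r)=\int\frac{r^2\rho(\dd\ell)}{(r+\ell)^2},\qquad
K(r)=rH'(r)=\int\frac{r^2U(\dd u)}{(r+u)^2}.
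\end{equation}
The function $H$ increases strictly from $0$ to $\infty$.

The cost of the algorithm will be uniform because the following four inequalities hold for every $U$:
\begin{align}
H(r)\le w&\le H(r)/\cos^2(\theta/2),\label{i1}\\
|D|&\le 2w,\label{i2}\\
|D|&\le 8K(r)\tan(\theta/2),\label{i3}\\
rv&\le\psi(r)+3w.\label{i4}
\end{align}
Equation \eqref{i1} follows from $(r+\ell)\cos(\theta/2)=\re[e^{-i\theta/2}(s+\ell)]\le|s+\ell|\le r+\ell$. Next, differentiating Eq.~\eqref{stieltjes} and subtracting $v$ gives
\begin{equation}\label{Dint}
D=-2i\,s\,r\sin\theta\int\frac{\ell\,\rho(\dd\ell)}{(s+\ell)\,|s+\ell|^2}.
\end{equation}
Together with $|s+\ell|\ge\ell\sin\theta$, this proves Eq.~\eqref{i2}.

For Eq.~\eqref{i3} we use Eq.~\eqref{ggc} and put $\varphi=\arg(s+u)$. Then $v=\tau_0+\int\varphi\,U(\dd u)/(r\sin\theta)$ and $s/(s+u)=e^{i(\theta-\varphi)}\sin\varphi/\sin\theta$. Hence
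\begin{equation}\label{Dthorin}
D=-\frac{e^{i\theta}}{\sin\theta}\int\big(\varphi-e^{-i\varphi}\sin\varphi\big)U(\dd u).
\end{equation}
The integrand equals $\int_0^\varphi(1-e^{-2iy})\dd y$, so its modulus is at most $\int_0^\varphi2\sin y\,\dd y=|e^{i\varphi}-1|^2$. The number $\zeta=(s+u)/(r+u)$ has argument $\varphi$, and therefore
\begin{equation*}
|e^{i\varphi}-1|\le\big|1-|\zeta|\big|+|\zeta-1|\le2|\zeta-1|=\frac{4r}{r+u}\sin\frac\theta2 .
\end{equation*}
Thus $|D|\le16K\sin^2(\theta/2)/\sin\theta$, which is Eq.~\eqref{i3}.

Finally, $(\ell-3r)(\ell+r)\le(\ell-r)^2\le|s+\ell|^2$ implies
$r\ell/|s+\ell|^2\le r/(r+\ell)+3r^2/|s+\ell|^2$. Integration against $\rho$ gives Eq.~\eqref{i4}.

We now show that, for every $n>0$,
\begin{equation}\label{norm}
\int n^2e^{-nw}M(\dd s)=1 .
\end{equation}
Write $y=\im s$. The differential of Eq.~\eqref{decomp} is $D\,\dd\ln s=\dd w+s\,\dd v$. We take its imaginary part, its wedge product with its own conjugate, and the imaginary part of its wedge product with $\dd\ln s$. These give, in turn,
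\begin{equation}\label{forms}
y\,\dd v=\im(D\,\dd\ln s),\qquad \pi M=y\,\dd w\wedge\dd v,\qquad \dd w\wedge\dd\theta=\dd y\wedge\dd v .
\end{equation}
The one-form $\Omega=e^{-nw}(\dd\theta+ny\,\dd v)$ therefore satisfies $\dd\Omega=-\pi n^2e^{-nw}M$.

Apply Stokes' theorem to the region $r_1<r<r_2$, $0<\theta<\pi-\delta$. On $\theta=0$ the form $\Omega$ vanishes. On $\theta=\pi-\delta$ it is bounded by $n|D|e^{-nw}\dd\ln r$, and $n|D|e^{-nw}\le2nwe^{-nw}\le2/e$. Let $u_0$ be the lower end of the support of $U$, and let $\delta\to0$. For $r<u_0$, Eq.~\eqref{Dint} gives $D\to0$. For $r>u_0$, the density of $\rho$ is bounded below near $\ell=r$, so $w\to\infty$. By dominated convergence this side contributes nothing in the limit, and we are left with the two arcs:
\begin{equation}
\int_{r_1<r<r_2}n^2e^{-nw}M(\dd s)=I(r_1)-I(r_2),\qquad I(r)=\frac1\pi\int_0^\pi e^{-nw}(1+n\,\re D)\,\dd\theta .
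\end{equation}
By Eqs.~\eqref{i1} and \eqref{i2}, the last integrand is bounded, tends to $1$ as $r\to0$, and tends to $0$ as $r\to\infty$. This proves Eq.~\eqref{norm}.

For the shifted exponent \eqref{shift}, the functions $v$ and $w$ become
\begin{equation}\label{shiftvw}
v(s+\lambda)\qquad\text{and}\qquad w(s+\lambda)+\lambda v(s+\lambda)-\psi(\lambda).
\end{equation}
The measure $M$, whose density with respect to area is $|\psi'-v|^2/\pi$, is simply translated. Equation \eqref{norm} for the shifted exponent thus reads $\int e^{-\lambda nv}n^2e^{-nw}M(\dd s)=\widehat\phi(\lambda)^n$. By uniqueness of the Laplace transform,
\begin{equation}\label{sum}
\langle f(S_n)\rangle=\int f(nv)\,n^2e^{-nw}M(\dd s)
\end{equation}
for all integers $n\ge1$ and all measurable $f\ge0$. Note that $v$, $w$ and $M$ do not depend on $n$.

\subsection{Algorithm}\label{secalg}

Fix $t$ and put $\epsilon=\psi(1/t)$. From now on, unless stated otherwise, $v,w,D,H,K,M$ and $\rho$ refer to the shifted exponent \eqref{shift} with $\lambda=1/t$, while $\psi$ keeps its original meaning. We set $\omega=w+\epsilon$ and $A=H+\epsilon$. Explicitly, with $z=s+1/t$,
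\begin{equation}\label{explicit}
\begin{gathered}
v=\frac{\im\psi(z)}{\im s},\qquad \omega=\re\psi(z)-v\,\re s,\qquad D=s\,[\psi'(z)-v],\\
A=\psi(r+1/t)-r\psi'(r+1/t),\qquad K=-r^2\psi''(r+1/t).
\end{gathered}
\end{equation}
Let $\Phi_t(b)=e^{-b/t}\Phi(b)$ for $b\ge0$ and $\Phi_t(b)=1$ for $b<0$. This function is nonincreasing, and
\begin{equation}\label{m}
m=\int_0^\infty\Phi_t(b)\,\dd b=t(1-e^{-\epsilon})\le t\epsilon .
\end{equation}

Given $S_n\le t$, the event $N_t=n$ has probability $\Phi(t-S_n)$. The density of $S_n$ at $y$ is $e^{y/t-n\epsilon}$ times its density under the shifted exponent. Equation \eqref{sum} therefore gives, for $n\ge1$,
\begin{equation}\label{target}
\big\langle f(B_t)\,{\bf 1}_{N_t=n}\big\rangle=e\int_{nv\le t}f(t-nv)\,n^2e^{-n\omega}\,\Phi_t(t-nv)\,M(\dd s).
\end{equation}
We sample the pair $(s,n)$ from the positive weight in Eq.~\eqref{target} by rejection \cite{Dev86}, choosing $s$ first.

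Two proposals for $s$ are needed. Below, the $\eta_i$ are independent uniform variables on $(0,1)$, drawn afresh at each use, and densities of $s$ are taken with respect to $\dd\ln r\,\dd\theta$. The first proposal is defined by
\begin{equation}\label{prop1}
A(r)=\frac{\epsilon}{\eta_1},\qquad \cot\frac\theta2=\frac{4K(r)}{A(r)}\,\frac{\eta_2}{\eta_3}.
\end{equation}
Here $\ln r$ has density $\epsilon K/A^2$, and $R=\eta_2/\eta_3$ has density $\frac12\min(1,R^{-2})$. The density of $s$ is thus
\begin{equation}\label{g1}
g_1=\frac{\epsilon}{16A\sin^2(\theta/2)}\,\min\Big\{1,\frac{16K^2}{A^2}\tan^2\frac\theta2\Big\}.
\end{equation}
The second proposal is $r=1/(t\eta_1)$, $\theta=\pi\eta_2$, with density $g_2={\bf 1}_{rt>1}/(\pi rt)$. Finally, let
\begin{equation}\label{WF}
W_1=27e^{-2}(v+m),\qquad W_2=2em,\qquad F=\frac{(W_1+W_2)\,|D|^2}{\pi t\,\omega^3},
\end{equation}
and, with $q=e^{-\omega}$,
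\begin{equation}\label{Z}
Z=\sum_{n\ge1}n^2q^n=\frac{q(1+q)}{(1-q)^3}=\frac{\cosh(\omega/2)}{4\sinh^3(\omega/2)}.
\end{equation}

The algorithm is as follows. With probability $\Phi(t)$, return $(N_t,B_t)=(0,t)$. Otherwise repeat the following trial until it succeeds.
\begin{enumerate}
\item Draw $s$ from $g_1$ with probability $279/323$, and from $g_2$ otherwise. Continue with probability $F/(279g_1+44g_2)$; otherwise the trial fails.

\item Take branch (a) with probability $W_1/(W_1+W_2)$, and branch (b) otherwise.

(a) Draw $Y$ from the density $\Phi_t(y)/(v+m)$ on $y>-v$, and set $n=\lfloor(t-Y)/v\rfloor$. That is, $Y$ is uniform on $(-v,0)$ with probability $v/(v+m)$, and otherwise has density $\Phi_t/m$ on $(0,\infty)$.

(b) Draw $n$ with probability $n^2q^n/Z$. By the product form in Eq.~\eqref{Z}, one may take $1+\sum_{i=1}^3\lfloor-\omega^{-1}\ln\eta_i\rfloor$ and add $1$ with probability $q/(1+q)$.

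\item Set $b=t-nv$. The trial fails if $n<1$ or $b<0$. Otherwise it succeeds with probability
\begin{equation}\label{accept}
p_{\rm a}=\frac{e^3}{27}(n\omega)^3e^{-n\omega}\,\frac{\Phi_t(b)}{\Phi_t(Y)}\qquad\text{or}\qquad
p_{\rm b}=\frac{\omega^3Z}{2}\,\frac{b\,\Phi_t(b)}{m},
\end{equation}
according to the branch taken. On success, return $(N_t,B_t)=(n,b)$.
\end{enumerate}
The position is then obtained from Eq.~\eqref{position}.

\subsection{Exactness and cost}\label{secproof}

We first check that the three acceptance probabilities are at most one. By Eq.~\eqref{i1}, $\omega\ge A$. Equations \eqref{i2} and \eqref{i3} then give $|D|^2/\omega^2\le\min\{4,\,64K^2A^{-2}\tan^2(\theta/2)\}$. Consequently
\begin{equation}\label{env}
\frac\epsilon A\,\frac{|D|^2}{\pi\omega^2}\le\frac{64}{\pi}g_1,\qquad
\frac{{\bf 1}_{rt>1}}{rt}\,\frac{|D|^2}{\pi\omega^2}\le4g_2 .
\end{equation}
The remaining factors of $F$ obey
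\begin{equation}\label{mv}
\frac{m}{t\omega}\le\frac\epsilon A,\qquad
\frac{v}{t\omega}\le\frac54\,\frac\epsilon A+\frac{3}{rt}\,{\bf 1}_{rt>1}.
\end{equation}
The first bound follows from Eq.~\eqref{m}. For the second, concavity of $\psi$ gives
\begin{equation*}
\frac{\psi(r+1/t)-\epsilon}{r}\le\psi'(1/t)\le t\epsilon .
\end{equation*}
If $rt>1$, Eq.~\eqref{i4} for the shifted exponent yields $v/t\le\epsilon+3w/(rt)$, which suffices. If $rt\le1$, then $(r+\ell)^2\ge4r\ell$ gives
\begin{equation*}
H(r)\le\frac r4\int\frac{\rho(\dd\ell)}{\ell}\le\frac r4\,\psi'(1/t)\le\frac\epsilon4,
\end{equation*}
so that $5\epsilon/(4A)\ge1$. On the other hand $v/(t\omega)\le1$, because by Eq.~\eqref{shiftvw} $\omega-v/t$ is the unshifted $w$ at $s+1/t$, which is positive. This proves Eq.~\eqref{mv}. Combining it with Eq.~\eqref{env},
\begin{equation}\label{Fbound}
F\le\frac{64}{\pi}\Big(\frac94\cdot\frac{27}{e^2}+2e\Big)g_1+12\cdot\frac{27}{e^2}\,g_2\le279g_1+44g_2 .
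\end{equation}

In branch (a) we have $Y\le b$, and $\max_{y>0}y^3e^{-y}=27/e^3$, so $p_{\rm a}\le1$. In branch (b), monotonicity of $\Phi_t$ gives $b\,\Phi_t(b)\le m$. The bound $\omega^3Z\le2$ is Lazarevi\'c's inequality $y^3\cosh y\le\sinh^3y$ at $y=\omega/2$. It holds because the derivative of $\sinh y\,(\cosh y)^{-1/3}$ is $\frac23(\cosh y)^{2/3}+\frac13(\cosh y)^{-4/3}$, which is at least $1$ by the inequality of arithmetic and geometric means. Hence $p_{\rm b}\le1$.

We now compute the law of the output. A trial passes step 1 with a point in $\dd s$ and takes branch (a) or (b) with probability
\begin{equation}\label{after1}
\frac{1}{323}\,\frac{W_j}{t\omega^3}\,M(\dd s),
\end{equation}
where $j=1$ or $2$ respectively. Fix $s$, and fix $n\ge1$ with $b=t-nv\ge0$. Branch (a) proposes this $n$ exactly when $b-v<Y\le b$, an interval contained in the range of $Y$. Apart from the factor $M(\dd s)/323$, the two branches therefore return $(n,b)$ with weights
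\begin{align}
\frac{W_1}{t\omega^3}\int_{b-v}^{b}\frac{\Phi_t(Y)}{v+m}\,p_{\rm a}\,\dd Y&=\frac{nv}{t}\;e\,n^2e^{-n\omega}\Phi_t(b),\label{wa}\\
\frac{W_2}{t\omega^3}\,\frac{n^2e^{-n\omega}}{Z}\,p_{\rm b}&=\frac{b}{t}\;e\,n^2e^{-n\omega}\Phi_t(b).\label{wb}
\end{align}
Since $nv+b=t$, their sum is the weight in Eq.~\eqref{target}. Integrating over $s$, we obtain
\begin{equation}\label{main}
{\rm Prob}\{\text{a trial returns }n\text{ and a value in }\dd b\}=\frac{1}{323}\,{\rm Prob}\{N_t=n,\ B_t\in\dd b\},\qquad n\ge1 .
\end{equation}

Equation \eqref{main} is our main result. It shows that a successful trial has the law of $(N_t,B_t)$ conditioned on $N_t\ge1$. The loop is entered with probability $1-\Phi(t)={\rm Prob}\{N_t\ge1\}$, so the output is exact. Each trial succeeds with probability $[1-\Phi(t)]/323$. The mean number of trials per sample is therefore $323$ whenever $\Phi(t)<1$, and zero otherwise.

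The running time can also be given a uniform exponential tail. If $\Phi(t)\le1/2$, each trial succeeds with probability at least $1/646$. If $\Phi(t)>1/2$, one may simulate directly, since each waiting time then ends the run with probability above $1/2$.

As is customary \cite{Dev86}, we assume exact real arithmetic. Besides elementary operations, a trial uses $\psi$ and $\psi'$ at one complex point, $A$ and $K$ at one real point, and at most two values of $\Phi$. It also uses at most one draw from $\Phi_t/m$ and at most one solution of the monotone scalar equation in Eq.~\eqref{prop1}. We next reduce these last two operations to explicit steps for the power law.

\subsection{Power-law waiting times}

Consider Eq.~\eqref{pareto} in units where $\tau_0=1$. In terms of the exponential integral $E_\nu(z)=\int_1^\infty\tau^{-\nu}e^{-z\tau}\dd\tau$, continued analytically,
\begin{equation}
\psi(z)=z-\ln\big[\alpha e^zE_{\alpha+1}(z)\big],\qquad
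\psi'=\frac{E_\alpha}{E_{\alpha+1}},\qquad
-\psi''=\frac{E_{\alpha-1}}{E_{\alpha+1}}-\psi'^2 .
\end{equation}
The logarithm is the principal one, since $\alpha e^zE_{\alpha+1}(z)=\Gamma(\alpha)^{-1}\int_0^\infty\ell^\alpha e^{-\ell}(z+\ell)^{-1}\dd\ell$ lies in the lower half-plane when $\im z>0$.

To draw from $\Phi_t/m$, first draw $Y_0$ from the density proportional to $\Phi(y)=\min(1,y^{-\alpha})$ on $(0,t)$, by elementary inversion. Set $Y=Y_0+t\lfloor-\ln\eta_1\rfloor$, and accept it with probability $e^{-Y_0/t}\Phi(Y)/\Phi(Y_0)$. The accepted density is proportional to $e^{-Y/t}\Phi(Y)$. The event $Y=Y_0$ alone gives an acceptance rate of at least $(1-e^{-1})e^{-1}>1/5$.

For $\alpha\ne2$, the radius in Eq.~\eqref{prop1} can be generated without solving an equation. Let $k(\lambda)=-\psi''(\lambda)$, which is the variance of the density proportional to $e^{-\lambda\tau}\phi(\tau)$. Define
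\begin{equation}
\bar k(\lambda)=\min\big\{\lambda^{-2},\,c\,\lambda^{\min(\alpha,2)-2}\big\},\qquad
c=\begin{cases}\alpha\Gamma(2-\alpha)/\widehat\phi(1),&\alpha<2,\\ {\rm Var}(\tau),&\alpha>2.\end{cases}
\end{equation}
We claim that $k\le\bar k\le C_\alpha k$ for a finite constant $C_\alpha$. As $\lambda\to\infty$, the variable $\lambda(\tau-1)$ under the truncated density tends to a unit exponential, together with its moments. The increasing function $\lambda^2k(\lambda)=\int\lambda^2(\lambda+u)^{-2}U(\dd u)$ thus has limit $1$, and $k\le\lambda^{-2}$. For $\alpha>2$, $k$ decreases from $k(0)=c$. For $\alpha<2$ and $\lambda\le1$,
\begin{equation*}
k(\lambda)\le\langle\tau^2e^{-\lambda\tau}\rangle/\widehat\phi(1)\le c\,\lambda^{\alpha-2}.
\end{equation*}
The second inequality at $\lambda=1$ shows that $c\ge1$, which covers $\lambda>1$. Hence $k\le\bar k$.

For $\alpha<2$ and $\lambda\to0$ we have $k\sim\alpha\Gamma(2-\alpha)\lambda^{\alpha-2}$. Indeed, the squared mean is negligible, because $\psi'^2\le(\psi/\lambda)^2=O(\lambda^{2\gamma-2})$ for $\alpha/2<\gamma<\min(\alpha,1)$. In both cases the continuous ratio $\bar k/k$ has finite limits at $0$ and at $\infty$, which proves the claim.

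Since $\bar k$ is nonincreasing and $\lambda^2\bar k$ is nondecreasing, the function $\bar K(r)=r^2\bar k(\max\{r,1/t\})$ satisfies $K\le\bar K\le4C_\alpha K$. It consists of at most three power laws, so $\int_0^r\bar K\,\dd\ln r$ has an elementary inverse. We now use thinning \cite{Dev86}. Draw a unit exponential variable $\mathcal E$, and generate in increasing order the points of a Poisson process with intensity $(\mathcal E/\epsilon)\bar K(r)\,\dd\ln r$. Keep each point with probability $K/\bar K$, and stop at the first point $r$ that is kept. Then
\begin{equation}
{\rm Prob}\{H(r)>h\}=\langle e^{-\mathcal Eh/\epsilon}\rangle=\frac{\epsilon}{\epsilon+h},
\end{equation}
which is the law required by Eq.~\eqref{prop1}. At most $4C_\alpha$ points are examined on average.

For $\alpha\ne2$, and in particular for the model of Ref.~\cite{JHW}, an exact sample thus requires only uniform variables, elementary operations and exponential integrals. Their expected number is bounded independently of $t$. The case $\alpha=2$ is covered by Eq.~\eqref{prop1} as it stands.

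\section{Consequences for the observables}\label{sec3}

\subsection{Typical and rare fluctuations}

By Eq.~\eqref{main}, the center of the positional distribution and both of its tails are generated with their true probabilities, at short times as well as long ones. No crossover point has to be chosen, and the atom at $N_t=0$ has its true weight $\Phi(t)$.

One can see where the two limit laws of Ref.~\cite{JHW} sit in the half-plane. The following remark is only an interpretation, and nothing else depends on it. For $1<\alpha<2$ and small $s$, we have $\psi(s)\simeq\langle\tau\rangle s-b_\alpha s^\alpha$ with $b_\alpha=\tau_0^\alpha|\Gamma(1-\alpha)|$. The unshifted functions become
\begin{equation}
v\simeq\langle\tau\rangle-b_\alpha r^{\alpha-1}\frac{\sin\alpha\theta}{\sin\theta},\qquad
w\simeq b_\alpha r^\alpha\frac{\sin(\alpha-1)\theta}{\sin\theta},
\end{equation}
which contain the trigonometric factors of Zolotarev's integral \cite{Zolotarev}. The weight $n^2e^{-nw}$ selects $r\sim n^{-1/\alpha}$ and produces the L\'evy scaling $S_n-n\langle\tau\rangle\sim n^{1/\alpha}$. Lagging particles come either from points near $\theta=\pi$, where $v$ is large, or from values of $b$ comparable to $t$.

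\subsection{Moments of the position}

Equation \eqref{position} gives
\begin{equation}
\langle x(t)\rangle=a\langle N_t\rangle,\qquad {\rm Var}(x)=a^2\,{\rm Var}(N_t)+\sigma^2\langle N_t\rangle .
\end{equation}
Any error in ${\rm Var}(N_t)$ is thus multiplied by $a^2$, in line with the deviations at strong bias reported in Ref.~\cite{JHW}. With exact samples, the sample moments and the usual sample variance are unbiased for every $a$ and $t$. The same samples serve for the distribution and for the variance, whereas Ref.~\cite{JHW} removes its normalizing atom when computing the latter.

\subsection{Breakthrough curves}

Let $0=t_0<t_1<\dots<t_J$, and suppose that jumps made in $(t_{j-1},t_j]$ have mean $a_j$. A particle that is trapped when the bias changes remains trapped, so the renewal process cannot simply be restarted at $t_j$. Because the algorithm returns $B_t$, this memory can be kept exactly.

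We store the time $T$ and index $L$ of the last renewal generated, starting from $T=L=0$. For $j=1,\dots,J$ we proceed as follows. If $T>t_j$, set $N_{t_j}=L-1$. Otherwise, run the algorithm with observation time $t_j-T$ to obtain $(n,b)$, and draw a waiting time $\tau$ conditioned on $\tau>b$. For the power law, $\tau=\max(b,\tau_0)\,\eta_1^{-1/\alpha}$. Then set
\begin{equation}
N_{t_j}=L+n,\qquad T\leftarrow t_j-b+\tau,\qquad L\leftarrow L+n+1 .
\end{equation}
Given the history up to $t_j$, the waiting time in progress has precisely the law used for $\tau$. The process starts afresh when that wait ends, since $N_{t_j}+1$ is a stopping time for the sequence of waiting times. By induction, $(N_{t_1},\dots,N_{t_J})$ has the exact joint law. With $\Delta_j=N_{t_j}-N_{t_{j-1}}$ and independent standard Gaussian variables $G_j$, the positions are
\begin{equation}
x(t_j)=x(t_{j-1})+a_j\Delta_j+\sigma\sqrt{\Delta_j}\,G_j .
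\end{equation}
The mean number of trials is at most $323J$, whatever the lengths of the intervals. This covers the four-stage protocol of Ref.~\cite{JHW}, as well as aged walks and multitime correlations.

A related observable is the time $S_n$ at which a particle completes $n$ jumps. It can be sampled directly from Eq.~\eqref{sum}, using the unshifted functions. Propose $s$ by
\begin{equation}
e^{-nH(r)/2}=\eta_1,\qquad \cot\frac\theta2=\Lambda\,\frac{\eta_2}{\eta_3},\qquad \Lambda=2e\,nK(r)\,\eta_1 .
\end{equation}
As in Eq.~\eqref{g1}, the density of this proposal is $g_0=\min\{1,\Lambda^2\tan^2(\theta/2)\}/[16e\sin^2(\theta/2)]$. Equations \eqref{i1}--\eqref{i3} and $4y^2e^{-y}\le16/e^2$ give
\begin{equation}\label{sumbound}
\frac{n^2|D|^2e^{-nw}}{\pi}\le\frac{16}{\pi e^2}\min\Big\{1,\Lambda^2\tan^2\frac\theta2\Big\}\le\frac{256}{\pi e}\,g_0\le30g_0 .
\end{equation}
Accept $s$ with probability equal to the left side divided by $30g_0$, and return $nv$. This yields an exact sum of $n$ waiting times in $30$ trials on average, for every $n$.

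\section{Conclusion}\label{sec4}

For waiting times of the form \eqref{ggc}, the positional distribution of the CTRW is, at every $t>0$,
\begin{equation}\label{final}
P(x,t)=\Phi(t)\,\delta(x)+e\int M(\dd s)\sum_{1\le n\le t/v}n^2e^{-n\omega}\,\Phi_t(t-nv)\,
\frac{\exp\big[-\frac{(x-an)^2}{2\sigma^2n}\big]}{\sqrt{2\pi\sigma^2n}} .
\end{equation}
All the weights are nonnegative, and the algorithm of Sec.~\ref{secalg} samples them exactly in at most $323$ trials on average. It keeps the main advantage of Ref.~\cite{JHW}, a cost that does not grow with $t$. It removes the error in the variance, the restriction to long times, and the restriction to a particular power law.

The cost bound counts real operations and function evaluations. It does not count bit operations, which must grow with $t$ since $N_t$ itself has more digits; in this respect our cost model differs from that of Ref.~\cite{BD}. We have not implemented the algorithm and report no timings. A trial is more expensive than a single waiting time, so direct simulation should remain preferable when $\langle N_t\rangle$ is moderate.

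The constant $323$ is not optimal, and most of it comes from using one proposal for all waiting times. Take $f=1$ and $f(y)=y$ in Eq.~\eqref{sum}, whose derivation holds for real convolution powers $n>0$. Integration over $n$ with the factor $e^{-n\epsilon}$ gives $\int M/\omega^3=1/(2\epsilon)$ and $\int vM/\omega^3=\psi'(1/t)/(2\epsilon)$. The integral of $F$ is therefore at most $27e^{-2}+e<6.4$, and a proposal closely fitted to a given $\phi$ and $t$ would bring the mean number of trials near that integral. Whether a uniform bound holds beyond generalized gamma convolutions, for example for all mixtures of exponential waiting times, is left open.

\end{document}
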